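\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}

\begin{document}

\begin{center}
\Large \bf Birational superrigidity of direct products\\
of arbitrary smooth Fano hypersurfaces
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{quote}
{\small We prove that the direct product of any $k$ smooth Fano
hypersurfaces of index 1 and dimension at least $k+6$ is birationally
superrigid. This establishes Pukhlikov's conjecture on direct products
for these varieties, with no assumption of general position and no
assumption on log canonical thresholds. The bound on the dimension is
optimal up to an additive constant. The proof rests on an inequality for
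a pair of divisors on a family of hypersurfaces, which is iterated along
the factors of the product.\par Bibliography: 17 titles.}
\end{quote}
\vspace{0.5cm}

\section*{Introduction}

Every smooth hypersurface of degree $n+1$ in $\PP^{n+1}$, $n\geq 3$, is
birationally superrigid [1]. For a direct product of such hypersurfaces,
even of two of them, the same property has been known only when all the
factors have global log canonical threshold 1. In every dimension there
are smooth hypersurfaces with a smaller threshold. In this paper we treat
products of arbitrary smooth hypersurfaces. The ground field is
$\CC$.\vspace{0.3cm}

{\bf 0.1. Statement of the results.} Let $\Sigma$ be a movable linear
system, that is, a system without fixed components, on a smooth
projective rationally connected variety $V$. Its {\it threshold of
canonical adjunction} $c(\Sigma)$ is the supremum of the numbers
$\varepsilon\geq0$ for which the class $\Sigma+\varepsilon K_V$ is
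pseudoeffective. The {\it virtual threshold} $c_{\rm virt}(\Sigma)$ is
the infimum of the thresholds of the strict transforms of $\Sigma$ under
birational morphisms $\widetilde V\to V$ from smooth projective
varieties. As in [2], we call $V$ {\it birationally superrigid} if
$c_{\rm virt}(\Sigma)=c(\Sigma)$ for all movable $\Sigma$.

A {\it primitive Fano variety} is a smooth Fano variety $F$ of dimension
at least 3 with $\operatorname{Pic}F={\mathbb Z}K_F$. We use two
conditions on $F$ introduced in [2]:

($L$) the pair $(F,D)$ is log canonical for every effective
$\QQ$-divisor $D\sim_\QQ -K_F$;

($M$) the pair $(F,\frac1a\Sigma)$ is canonical for every movable system
$\Sigma\subset|-aK_F|$, $a\geq1$.

\noindent A {\it hypersurface of index 1} means a smooth hypersurface of
degree $n+1$ in $\PP^{n+1}$, $n\geq3$.\vspace{0.1cm}

{\bf Theorem 1.} {\it Let $k\geq2$, and let $V=F_1\times\dots\times F_K$
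be a product of primitive Fano varieties. Assume that at most $k$ of the
factors are arbitrary hypersurfaces of index 1 and dimension at least
$k+6$, and that the remaining factors, if there are any, satisfy ($L$)
and ($M$). Then $V$ is birationally superrigid.}\vspace{0.1cm}

For instance, the product of any two hypersurfaces of index 1 and
dimension at least 8 is birationally superrigid.\vspace{0.1cm}

{\bf Corollary 0.1.} {\it Let $V$ be as in Theorem 1.

{\rm (i)} Every dominant rational map $V\dashrightarrow S$ with
rationally connected general fiber is, up to a birational transformation
of $S$, the projection onto the product of some of the factors. In
particular, $V$ is not rational and is not birational to a conic bundle.

{\rm (ii)} Every birational map from $V$ onto another product satisfying
the assumptions of Theorem 1 is, after a permutation of the factors, a
product of isomorphisms. Thus the field $\CC(V)$ determines the factors,
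and $\operatorname{Bir}V=\operatorname{Aut}V$.}\vspace{0.1cm}

The number $k+6$ in Theorem 1 cannot be replaced by $k-1$, as the example
in Sec. 3.5 shows. We do not decide the six intermediate dimensions
$k,\dots,k+5$.\vspace{0.3cm}

{\bf 0.2. Earlier work.} Pukhlikov proved that a product of primitive
Fano varieties satisfying ($L$) and ($M$) is birationally superrigid, and
that a general hypersurface of index 1 and dimension at least 5 satisfies
these conditions [2, Theorems 1 and 2]. He conjectured that superrigidity
of the factors alone is sufficient [2, Conjecture 1]. Later the condition
($L$) was verified for general members of many other families, see for
example [3,4], and Cheltsov [5] extended the theorem to birationally
rigid factors satisfying ($L$). All these results apply the method of
maximal singularities to a product through the condition ($L$).

That condition fails if a hyperplane section of a hypersurface $F$ of
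index 1 is a cone: the global log canonical threshold of $F$ is then
$n/(n+1)$, where $n=\dim F$ [6,7]. The methods of de Fernex, Ein and
Musta\c t\u a [7], de Fernex [1] and Zhuang [8] cover all smooth
hypersurfaces, but concern a single one. On a product, the degree of a
linear system along one factor may be arbitrarily large compared with its
degree along another, and this is the difficulty that we have to
overcome.\vspace{0.3cm}

{\bf 0.3. The method and the structure of the paper.} The linear method
of [2] and [9, Sec. 3] restricts a linear system to a fiber of a
projection $F\times S\to S$ and applies inversion of adjunction. Without
($L$), the restricted pair may fail to be log canonical by a relative
amount $1/n$. We show that this excess is bounded by the singularities of
an effective divisor on the base $S$, a kind of resultant of two divisors
on $F\times S$. That divisor is then carried to the next factor. Each
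step turns about $1/n$ of the movable system into a fixed divisor, so
about $n$ steps can be made.

In Sec. 1 we prove the basic inequality for two divisors over a curve. It
uses the decomposition of an intersection into horizontal and vertical
parts [10]. Its local part, Lemma 1.1, is related to the inequalities of
Corti [11] and Cheltsov [12] and to the projection theorem of [7]. Its
global part adapts Zhuang's combination of Nadel vanishing with a
colength estimate [8] to a boundary with a negative coefficient. In
Sec. 2 we pass to a base of arbitrary dimension. In Sec. 3 we carry out
the iteration and prove Theorem 1.\vspace{0.3cm}

{\bf 0.4. Notation and known facts.} A {\it valuation} on a smooth
variety $X$ is either the trivial one or $v=q\ord_E$, where $q$ is a
positive integer and $E$ is a prime divisor over $X$. Its log discrepancy
is $A_X(v)=q(a(E,X)+1)$, and is zero for the trivial valuation. For a
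$\QQ$-divisor $B$, not necessarily effective, the pair $(X,B)$ is log
canonical at $p$ if $v(B)\leq A_X(v)$ whenever the centre of $v$ contains
$p$. For a smooth divisor $Y$ we set $A_{X,Y}(v)=A_X(v)-v(Y)$. If
$X\to S$ is dominant, the restriction of a valuation to $\CC(S)$ is again
a valuation in this sense, see [7, Sec. 1]. The symbol $\circ$ denotes
the proper intersection of cycles, and $H$ denotes the hyperplane class.
We use the following facts.

(F1) Let $Z\equiv bH^r$ be an effective $\QQ$-cycle of codimension $r$ on
a smooth hypersurface of dimension greater than $2r$. Then the set
$\{x\,|\,\mult_xZ>b\}$ has dimension less than $r$
([13, Proposition 5], [7, Proposition 4.3]).

(F2) If $D$ is effective and $\mult_pD\leq1$, then $(X,D)$ is log
canonical at $p$ [14].

(F3) (Inversion of adjunction.) Let $Y\subset X$ be a smooth divisor and
$D$ an effective $\QQ$-divisor, or an ideal with a positive rational
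coefficient, not vanishing along $Y$. If $(Y,D|_Y)$ is log canonical at
$p$, then so is $(X,Y+D)$ [14,15].

(F4) A hypersurface $F$ of index 1 and dimension $n$ satisfies ($M$)
[1,8]. The pair $(F,\frac n{n+1}D)$ is log canonical for every effective
$D\sim_\QQ H$ ([6,7], see [8, Corollary 1.7]).

\section{Two divisors on a family of hypersurfaces}

{\bf 1.1. The basic inequality.} In this section $T$ is a smooth affine
curve and $o\in T$ is a point with a local parameter $t$. We shrink $T$
around $o$ whenever necessary. Let $X\to T$ be a smooth family, and let
$D_1,D_2$ be effective $\QQ$-divisors on $X$ that have no common
components and do not contain the fiber over $o$. We write
$$
(D_1\circ D_2)=Z^h+Z^v,
$$
where $Z^v$ consists of the components contained in that fiber. Thus
$Z^v$ is a divisor on the fiber. Set
$$
\kappa_n=1+\frac4{n-1}.
$$

{\bf Proposition 1.1.} {\it Let $F$ be a hypersurface of index 1 and
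dimension $n\geq8$, $X=F\times T$ and $F_o=F\times\{o\}$. Let $D_1,D_2$
be as above, of class $H$ on the fibers, and define $\rho$ by
$Z^v\equiv\rho H$. Then
\begin{equation}\label{a1}
v(D_1)+v(D_2)\leq\kappa_nA_{X,F_o}(v)+\rho\,v(F_o)
\end{equation}
for every valuation $v$ whose centre meets $F_o$.}

The proof is given in Sec. 1.5, after four lemmas.\vspace{0.3cm}

{\bf 1.2. A local estimate.} We begin with the points at which all the
relevant multiplicities are small.

{\bf Lemma 1.1.} {\it Let $X\to T$ be a smooth family of relative
dimension at least 2, $Y$ its fiber over $o$, and $p\in Y$. Assume that
$$
\mult_pD_i|_Y\leq1\ \ (i=1,2),\qquad \mult_p(Z^h\circ Y)\leq1,\qquad
\mult_pZ^v\leq\rho .
$$
Then the pair $(X,D_1+D_2+(1-\rho)Y)$ is log canonical at $p$.}

{\bf Proof.} Choose analytic coordinates $(y,z,t)$ at $p$, where $y$ is a
single coordinate and the $y$-axis has a general direction in
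$Y=\{t=0\}$. Let $\pi$ be the projection $(y,z,t)\mapsto(z,t)$. Take
$N\geq1$ such that both $ND_i$ are integral. The divisor $ND_i$ is given
by a Weierstrass polynomial in $y$ of degree $N\mult_pD_i|_Y\leq N$. We
multiply these two polynomials by suitable powers of the units $y-2$ and
$y+2$, respectively, and obtain equations
$$
f_1=\prod_{\alpha=1}^N(y-\varphi_\alpha),\qquad
f_2=\prod_{\beta=1}^N(y-\psi_\beta)
$$
of degree exactly $N$, with roots depending on $(z,t)$. The resultant
$\prod_{\alpha,\beta}(\varphi_\alpha-\psi_\beta)$ is a holomorphic
function with the divisor $N^2\pi_*(D_1\circ D_2)$. Write it as $t^bg$,
where $t$ does not divide $g$.

Since the $y$-axis is general, $b=N^2\mult_pZ^v\leq N^2\rho$. The divisor
of $g|_{t=0}$ is $N^2\pi_*(Z^h\circ Y)$. Its multiplicity at the origin
is $N^2$ times the local intersection number of $(Z^h\circ Y)$ with a
general plane in $Y$, so it is at most $N^2$. By (F2) and (F3), the
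divisor $\{t=0\}+N^{-2}\{g=0\}$ is log canonical at the origin. By the
analytic characterization of log canonicity [14], the function
$|g|^{-2c/N^2}|t|^{-2c}$ is locally integrable for every $0<c<1$.

For distinct $\varphi,\psi\in\CC$ we have
$$
\frac1{|y-\varphi|\,|y-\psi|}\leq\frac1{|\varphi-\psi|}
\left(\frac1{|y-\varphi|}+\frac1{|y-\psi|}\right).
$$
Therefore the integral of $(|y-\varphi|\,|y-\psi|)^{-2c}$ over the disc
$|y|<1$ is at most $C|\varphi-\psi|^{-2c}$, where $C$ depends only on
$c$. Now
$$
|f_1f_2|^{-2c/N}=\prod_{\alpha,\beta}
\bigl(|y-\varphi_\alpha|\,|y-\psi_\beta|\bigr)^{-2c/N^2},
$$
and H\"older's inequality for these $N^2$ factors gives
$$
\int_{|y|<1}|f_1f_2|^{-2c/N}\leq C\,|t^bg|^{-2c/N^2}
\leq C\,|t|^{-2c\rho}|g|^{-2c/N^2}
$$
for $|t|<1$. Hence $|f_1f_2|^{-2c/N}|t|^{-2c(1-\rho)}$ is integrable near
$p$ for every $c<1$. This means that
$c\,v(D_1+D_2+(1-\rho)Y)<A_X(v)$ for every non-trivial $v$ whose centre
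contains $p$. It remains to let $c\to1$. Q.E.D.\vspace{0.3cm}

{\bf 1.3. Removing finitely many points.} The next lemma is an instance
of the lattice point estimate of [8, Sec. 3].

{\bf Lemma 1.2.} {\it Let $I$ be an ideal of colength at most
$\binom{m+3}2$ in the local ring of a smooth point of an $m$-dimensional
variety, $m\geq7$. Then $\lct(I)\geq m/4$.}

{\bf Proof.} Passing to an initial ideal preserves the colength and does
not increase the threshold, so we may assume that $I$ is monomial. Suppose
that $\lct(I)<m/4$. By Howald's theorem [16], the point
$(\frac4m,\dots,\frac4m)$ lies outside the Newton polyhedron of $I$. Hence
we can give the variables non-negative weights with sum $m$ in such a way
that every monomial of $I$ has weight greater than 4.

The average weight of the $m$ cyclic shifts of a monomial equals its
degree. So each cyclic orbit of monomials of degree at most 4 contains a
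monomial outside $I$, and the colength is at least
$\frac1m\binom{m+4}4$. This number exceeds $\binom{m+3}2$, since
$(m+4)(m+1)>12m$ for $m\geq7$. We get a contradiction. Q.E.D.

{\bf Lemma 1.3.} {\it Let $X\to T$ be a family of smooth hypersurfaces of
degree $m+2$ in $\PP^{m+1}$, $m\geq7$, with the fiber $Y$ over $o$. Let
$D_1,D_2$ be as in Sec. 1.1, of class $H$ on the fibers, and let
$Z^v\equiv\rho H$. Assume that $\mult_x(Z^h\circ Y)\leq1$ for all but
finitely many $x\in Y$. Then
$$
v(D_1)+v(D_2)\leq\Bigl(1+\frac4m\Bigr)A_{X,Y}(v)+\rho\,v(Y)
$$
for every valuation $v$ with the centre in $Y$.}

{\bf Proof.} Set $B=D_1+D_2+(1-\rho)Y$. By (F1), applied to the divisors
$D_1|_Y$, $D_2|_Y$ and $Z^v$, and by Lemma 1.1, the pair $(X,B)$ is log
canonical at all but finitely many points of $Y$. Fix a rational number
$0<c<1$ and an integer $r\geq\rho$. The divisor $cB+rY$ is effective.
Consider its multiplier ideal $J$ and the ideal
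$$
I=(J:t^r).
$$
At a point where $(X,B)$ is log canonical we have $t^r\in J$. Thus the
zero set of $I$ meets $Y$ in a finite set.

Let us localize the base at $o$ and set ${\cal R}={\cal O}_{T,o}$. Then
${\cal O}_X/I$ is finite over ${\cal R}$. The canonical class of the
fibers is trivial, so $2H-K_X-(cB+rY)$ is relatively ample. By Nadel's
vanishing theorem [15], $H^1(X,J(2))=0$. Hence
$H^0(({\cal O}_X/J)(2))$ is a quotient of $H^0({\cal O}_X(2))$, which is
a free ${\cal R}$-module of rank $\binom{m+3}2$. Multiplication by $t^r$
gives an embedding
$$
H^0(({\cal O}_X/I)(2))\hookrightarrow H^0(({\cal O}_X/J)(2)).
$$
Since ${\cal R}$ is a principal ideal domain, the module on the left is
also generated by at most $\binom{m+3}2$ elements. Reducing it modulo
$t$, we see that the colength of $I\cdot{\cal O}_Y$ is at most
$\binom{m+3}2$. By Lemma 1.2 and (F3),
$$
v(I)\leq\frac4mA_{X,Y}(v).
$$
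On the other hand, the inclusion $t^rI\subset J$ and the definition of
the multiplier ideal give $v(I)>c\,v(B)-A_X(v)$. Letting $c\to1$, we
obtain $v(B)\leq A_X(v)+\frac4mA_{X,Y}(v)$, which is the required
inequality. Q.E.D.\vspace{0.3cm}

{\bf 1.4. Cutting the base down to a curve.} Let $W\to S$ be a smooth
projective morphism with connected fibers between smooth quasi-projective
varieties. Let $v$ be a valuation on $W$ whose restriction $\bar v$ to
$\CC(S)$ is non-trivial. Choose a smooth quasi-projective birational
model $S^+\to S$ on which $\bar v=e\ord_\Gamma$ for a prime divisor
$\Gamma$. Set $W^+=W\times_SS^+$ and fix finitely many divisors on $W^+$.

{\bf Lemma 1.4.} {\it Let $T\subset S^+$ be a general complete
intersection curve, $o\in T\cap\Gamma$, $W_T=W\times_ST$, and let $Y$ be
the fiber over $o$. There is a valuation $v_T$ on $W_T$ with the centre
in $Y$ such that
$$
v_T(Y)=e,\qquad A_{W_T,Y}(v_T)=A_W(v)-A_S(\bar v),
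$$
and $v_T(D|_{W_T})=v(D)$ for each of the fixed divisors $D$.}

{\bf Proof.} The divisor $K_{W^+/W}$ is the pull back of $K_{S^+/S}$.
Therefore
$$
A_W(v)-A_S(\bar v)=A_{W^+}(v)-e.
$$
Write $v=q\ord_E$, where $E$ lies on a log resolution
$\widetilde W\to W^+$ of the fixed divisors and of the preimage of
$\Gamma$. The divisor $E$ dominates $\Gamma$. By Bertini's theorem, the
preimage $\widetilde W_T$ of $T$ is smooth, birational to $W_T$ and
transversal to all the divisors involved. By adjunction,
$K_{\widetilde W_T/W_T}$ is the restriction of $K_{\widetilde W/W^+}$. So
we can take $v_T=q\ord_{E_o}$, where $E_o$ is a component of
$E\cap\widetilde W_T$ lying over $o$. Q.E.D.

If $\bar v$ is trivial, the same argument with a general point of $S$ in
place of $T$ gives a valuation on a general fiber that has the log
discrepancy $A_W(v)$ and takes the same values as $v$ on the fixed
divisors.\vspace{0.3cm}

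{\bf 1.5. Proof of Proposition 1.1.} We must show that the pair
$$
\bigl(X,\ F_o+\kappa_n^{-1}(D_1+D_2-\rho F_o)\bigr)
$$
is log canonical at every point $p\in F_o$. It suffices to check the
valuations whose centre is exactly $p$. Indeed, suppose that a divisor
$E$ on a log resolution has negative log discrepancy and contains a point
lying over $p$. Blow up that point, and let $E'$ be the exceptional
divisor. A monomial valuation along $E\cap E'$ with a sufficiently large
weight on $E$ has negative log discrepancy and has the centre $p$. So let
$v$ have the centre $p$.

Let $Y\subset F_o$ be the section by a general hyperplane $\{h_0=0\}$
through $p$. It is smooth of dimension $m=n-1\geq7$. It meets the cycles
$D_i|_{F_o}$, $Z^v$ and $\Delta=(Z^h\circ F_o)$ properly. We claim that
\begin{equation}\label{a2}
\mult_x(\Delta\circ Y)\leq1\quad\mbox{for all but finitely many }x\in Y.
\end{equation}
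The cycle $\Delta$ is a specialization of the intersection of $D_1$ and
$D_2$ on a general fiber, so $\Delta\equiv H^2$. By (F1),
$\mult_x\Delta\leq1$ outside a closed set of dimension at most 1, and $Y$
meets that set in finitely many points. Furthermore,
$\mult_x(\Delta\circ Y)=\mult_x\Delta$ unless the hyperplane contains a
component of the embedded tangent cone of $\Supp\Delta$ at $x$
[17, Corollary 12.4]. Such a component has dimension $n-2$, so it imposes
at least $n-2$ conditions on the hyperplanes through $p$. Since $x$ varies
in a set of dimension $n-2$, for a general hyperplane through $p$ there
are only finitely many such points $x$. This proves (\ref{a2}).

Choose a linear form $h_\infty$ with $h_\infty(p)\neq0$, and consider the
family
$$
W=\{h_0=zh_\infty\}\subset F\times S,
$$
where $S$ is a neighborhood of $(0,o)$ in ${\mathbb A}^1_z\times T$ over
which the family is smooth. The projection $W\to X$ is birational and is
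an isomorphism over a neighborhood of $p$. Thus $v$ is a valuation on $W$
with $A_W(v)=A_X(v)$, and $\bar v$ has the centre $(0,o)$. Lemma 1.4 gives
a pointed curve $(T',o')$, a family $X'\to T'$ of smooth hypersurfaces of
degree $m+2$ in $\PP^{m+1}$ whose fiber over $o'$ is $Y$, a morphism
$g\colon X'\to X$ and a valuation $v'$ on $X'$. Write
$g^*F_o=\epsilon Y$, so that $\epsilon v'(Y)=v(F_o)$.

The set $\Supp Z^h\cap Y$ has dimension at most $m-2$. Hence near $Y$ the
set $g^{-1}(\Supp Z^h)$ has codimension 2 and no component contained in
$Y$. The set $g^{-1}(\Supp Z^v)$ is a divisor in $Y$. Consequently,
$g^*D_1$ and $g^*D_2$ have no common components, and the horizontal and
vertical parts of their intersection are $g^*Z^h$ and $g^*Z^v$. We have
$$
(g^*Z^h\circ Y)=(\Delta\circ Y),\qquad
g^*Z^v=\epsilon\,Z^v|_Y\equiv\epsilon\rho H.
$$
By (\ref{a2}), Lemma 1.3 applies to $X'$ and $v'$. It gives
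$$
v(D_1)+v(D_2)\leq\kappa_n\bigl(A_X(v)-A_S(\bar v)\bigr)+\rho\,v(F_o).
$$
Finally, $A_S(\bar v)\geq\bar v(t)=v(F_o)$, because the divisor
$\{t=0\}\subset S$ is smooth. This proves (\ref{a1}). Q.E.D.

\section{Products with an arbitrary base}

{\bf 2.1. One divisor.} Let $F$ be a primitive Fano variety, $H=-K_F$,
and let $S$ be a smooth projective variety, possibly a point. Divisors on
$F$ and $S$ are identified with their pull backs to $F\times S$. For a
valuation $v$ on $F\times S$ with the restriction $\bar v$ to $\CC(S)$ set
$$
A(v/S)=A_{F\times S}(v)-A_S(\bar v).
$$
If $\bar v=e\ord_\Gamma$, set $v^+=e\ord_{F\times\Gamma}$. If $\bar v$ is
trivial, let $v^+$ be trivial. For a given divisor $D$ and a general point
$x\in F$ we have $v^+(D)=\bar v(D|_{\{x\}\times S})$.

The following lemma is what the linear method of [2,9] gives in our
situation.

{\bf Lemma 2.1.} {\it Let $D$ be an effective $\QQ$-divisor on
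$F\times S$ of class $aH$ on the fibers, $a>0$. Set
$\delta=(v(D)-v^+(D))/a$ and $A=A(v/S)$.

{\rm (i)} If $F$ satisfies ($L$), then $\delta\leq A$.

{\rm (ii)} If $F$ is a hypersurface of index 1 and dimension $n$, then
$\delta\leq(1+\frac1n)A$. If in addition $A<n$, then $\delta\leq A$.

{\rm (iii)} Assume that $F$ satisfies ($M$), $v$ is non-trivial and
$\bar v$ is trivial. If $D$ is a general member of a movable linear
system, then $\delta\leq A-1$.}

{\bf Proof.} Suppose first that $\bar v=e\ord_\Gamma$ on a model $S^+$.
Remove the component $F\times\Gamma$ from the pull back of $\frac1aD$ to
$F\times S^+$, and apply Lemma 1.4. We obtain a valuation $v_T$ and an
effective divisor $D_T$ on $F\times T$, of class $H$ on the fibers and not
containing $F_o$, such that
$$
v_T(D_T)=\delta,\qquad A_{F\times T,F_o}(v_T)=A.
$$
Now (i) and the first claim of (ii) follow from (F3) and (F4).

If the centre of $v_T$ is a point, choose local coordinates
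$t,z_1,\dots,z_n$ at that point. Since the coordinate hyperplanes form a
log canonical divisor and $v_T$ takes integral values, we get
$A\geq\sum v_T(z_i)\geq n$. Thus for $A<n$ the centre has positive
dimension. By (F1)--(F3), the pair $(F\times T,F_o+D_T)$ is log canonical
at all but finitely many points of $F_o$, and so $\delta\leq A$.

If $\bar v$ is trivial, we argue in the same way on a general fiber. A
movable system restricts to a movable system on a general fiber, which
gives (iii). Q.E.D.\vspace{0.3cm}

{\bf 2.2. The resultant of two divisors.} We now collect the numbers
$\rho$ of Proposition 1.1 into one divisor on the base.

{\bf Proposition 2.1.} {\it Let $F$ be a hypersurface of index 1 and
dimension $n\geq8$. Let $D_1,D_2\sim_\QQ aH+L$ be effective
$\QQ$-divisors on $F\times S$ without common components, where $a>0$ and
$L$ is a class on $S$. Let ${\cal V}$ be a finite set of valuations on
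$F\times S$. Then there is an effective $\QQ$-divisor $R\sim_\QQ L$ on $S$
such that for all $v\in{\cal V}$}
\begin{align}
v^+(D_1)+v^+(D_2)&\leq2v(R),\label{b1}\\
v(D_1)+v(D_2)&\leq2v(R)+\kappa_n\,a\,A(v/S).\label{b2}
\end{align}

{\bf Proof.} Suppose that $\bar v$ is trivial. Then $v(R)=0$ for any $R$,
and (\ref{b1}) is obvious. To get (\ref{b2}), restrict to a general fiber
and apply Proposition 1.1 to the constant family of the restricted
divisors, for which $\rho=0$. In particular, this settles the case when
$S$ is a point.

Choose a smooth projective model $\varphi\colon S^+\to S$ on which every
non-trivial $\bar v$, $v\in{\cal V}$, is realized by a divisor. Write the
pull back of $D_i$ to $F\times S^+$ as $D_i^+ +B_i$, where $B_i$ comes from
$S^+$ and all components of $D_i^+$ dominate $S^+$. The divisors $D_1^+$
and $D_2^+$ have no common components. Let $C\subset F$ be the curve cut
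out by $n-1$ general hyperplanes. Let $\Lambda$ be the direct image on
$S^+$ of the effective cycle $(D_1^+\circ D_2^+\circ(C\times S^+))$. Since
$D_i^+\sim_\QQ aH+\varphi^*L-B_i$ and $\deg C=n+1$, we have
$$
\Lambda\sim_\QQ a(n+1)\,(2\varphi^*L-B_1-B_2).
$$
Therefore the effective divisor
$$
R^+=\frac12\Bigl(B_1+B_2+\frac1{a(n+1)}\Lambda\Bigr)
$$
is $\QQ$-linearly equivalent to $\varphi^*L$. Set $R=\varphi_*R^+$. The
difference $R^+-\varphi^*R$ is exceptional and $\QQ$-linearly trivial, so
it is zero (compare [7, Sec. 1]).

Take $v\in{\cal V}$ with $\bar v=e\ord_\Gamma$. Apply Lemma 1.4, and then
Proposition 1.1 to the restrictions of $\frac1aD_1^+$ and $\frac1aD_2^+$
to $F\times T$. With the corresponding number $\rho\geq0$ we get
$$
v(D_1^+)+v(D_2^+)\leq\kappa_n\,a\,A(v/S)+a\rho e.
$$
The components of $(D_1^+\circ D_2^+)$ with the image $\Gamma$ form a
divisor in $F\times\Gamma$ of class $a^2\rho H$ on the fibers. Hence
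$\ord_\Gamma\Lambda\geq a^2\rho(n+1)$. As $v(B_i)=v^+(D_i)$, this gives
$$
2v(R)\geq v^+(D_1)+v^+(D_2)+a\rho e.
$$
Since $v(D_i)=v(D_i^+)+v^+(D_i)$, both (\ref{b1}) and (\ref{b2}) follow.
Q.E.D.

\section{Direct products}

{\bf 3.1. Reduction to an inequality for valuations.} Let $V$ be as in
Theorem 1. We call the arbitrary hypersurface factors {\it special}; there
are at most $k$ of them. By (F4), all the factors satisfy ($M$). Set
$H_j=-K_{F_j}$ and $n_j=\dim F_j$. Let
$$
\Sigma\subset|a_1H_1+\dots+a_KH_K|
$$
be a movable system, and order the factors so that
$a_1\leq\dots\leq a_K$. Then $c(\Sigma)=a_1$, and we may assume that
$a_1>0$.

Fix a birational morphism $\psi\colon\widetilde V\to V$ from a smooth
projective variety, and let $\widetilde\Sigma$ be the strict transform of
$\Sigma$. We have to show that the class
$$
K_{\widetilde V}+\frac1{a_1}\widetilde\Sigma=
\psi^*\Bigl(K_V+\frac1{a_1}\Sigma\Bigr)+
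\sum_E\Bigl(A_V(\ord_E)-1-\frac1{a_1}\ord_E\Sigma\Bigr)E
$$
is pseudoeffective, where $E$ runs over the exceptional divisors of
$\psi$. So Theorem 1 follows from the next statement.

{\bf Proposition 3.1.} {\it There is an effective $\QQ$-divisor
$\Theta\sim_\QQ K_V+\frac1{a_1}\Sigma$ on $V$ such that
\begin{equation}\label{c1}
\frac1{a_1}v(\Sigma)-v(\Theta)\leq A_V(v)-1
\end{equation}
for $v=\ord_E$ and every exceptional divisor $E$ of $\psi$.}

The proof occupies Sec. 3.2 and 3.3. We first fix the notation. Set
$$
V_j=F_j\times\dots\times F_K,\qquad L_j=a_jH_j+\dots+a_KH_K,
$$
and let $V_{K+1}$ be a point. Divisors on $V_j$ are regarded as divisors on
$V$. Let $v$ be a valuation on $V$ and $v_j$ its restriction to
$\CC(V_j)$. If $v_j=e\ord_\Gamma$, set
$$
v^{(j)}=e\ord_{F_1\times\dots\times F_{j-1}\times\Gamma},
$$
and let $v^{(j)}$ be trivial if $v_j$ is trivial. Thus $v^{(1)}=v$ and
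$(v^{(i)})^{(j)}=v^{(\max(i,j))}$. Let ${\cal V}$ be the finite set of all
valuations $(\ord_E)^{(j)}$, where $E$ is $\psi$-exceptional.

For a divisor $D$ on $V$ let $D|_j$ be its restriction to
$\{x\}\times V_j$ for a general point $x\in F_1\times\dots\times F_{j-1}$.
Then
\begin{equation}\label{c2}
v(D|_j)=v^{(j)}(D)\quad\mbox{for all }v\in{\cal V}.
\end{equation}
Finally, for $v\in{\cal V}$ set
$$
A_j=A(v_j/V_{j+1}),\qquad
\delta_j(D)=\frac{v^{(j)}(D)-v^{(j+1)}(D)}{a_j}.
$$
We have $A_1+\dots+A_K=A_V(v)$. If $D$ is effective and
$D|_j\sim_\QQ L_j$, then by (\ref{c2}) the numbers $\delta_j(D)$ and $A_j$
are the numbers $\delta$ and $A$ of Lemma 2.1 for the divisor $D|_j$ and
the valuation $v_j$ on $F_j\times V_{j+1}$.\vspace{0.3cm}

{\bf 3.2. The chain of resultants.} Let $j_1<\dots<j_h$, $h\leq k$, be the
indices of the special factors. Choose $D_0\in\Sigma$ such that
$v(D_0)=v(\Sigma)$ for all $v\in{\cal V}$. We construct effective
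$\QQ$-divisors $G_1,\dots,G_{h+1}$, starting with $G_1=D_0$.

Suppose that $G_s$ is constructed, $s\leq h$, and put $j=j_s$. The
restriction of $\Sigma$ to a general $\{x\}\times V_j$ is movable. Its
general member $D_s$ has no common components with $G_s|_j$, and
$v(D_s)=v^{(j)}(D_0)$ for all $v\in{\cal V}$. Apply Proposition 2.1 to the
divisors $G_s|_j$ and $D_s$ of class $L_j$ on $F_j\times V_{j+1}$ and to
the valuations $v_j$, $v\in{\cal V}$. Let $G_{s+1}\sim_\QQ L_{j+1}$ be the
resulting divisor on $V_{j+1}$. Set
$$
N_s=2G_{s+1}-G_s-D_0 .
$$
Let $v\in{\cal V}$. The inequality (\ref{b1}), applied to the valuation
$v^{(i)}\in{\cal V}$, gives
\begin{equation}\label{c3}
v^{(i)}(N_s)\geq0\quad\mbox{for all }i>j_s.
\end{equation}
The inequality (\ref{b2}) takes the form
\begin{equation}\label{c4}
\delta_j(G_s)+\delta_j(D_0)\leq\kappa_{n_j}A_j+
\frac1{a_j}v^{(j+1)}(N_s),\qquad j=j_s.
\end{equation}

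Set $\lambda=1/(k+1)$. We call a sequence of rational numbers
$b=(b_1,\dots,b_h)$ {\it admissible} if $0\leq b_s\leq\lambda$ for all $s$
and $b_s\leq2b_{s-1}$ for $s\geq2$. For such a sequence define
$$
P_j(b)=D_0+\sum_{s:\ j_s<j}b_sN_s .
$$
If the sum has $q\geq1$ terms, then
\begin{equation}\label{c5}
P_j(b)=\theta_jD_0+\sum_{s=2}^q(2b_{s-1}-b_s)G_s+2b_qG_{q+1},\qquad
\theta_j=1-b_1-\sum_{s=1}^qb_s .
\end{equation}
If $q=0$, then $P_j(b)=D_0$, and we set $\theta_j=1$. In both cases
$\theta_j\geq1-(q+1)\lambda\geq0$, and the coefficients add up to 1. Thus
$P_j(b)$ is a convex combination of $D_0,G_2,\dots,G_{q+1}$. In
particular, it is effective and $P_j(b)|_j\sim_\QQ L_j$. If $F_j$ is
special, then $q\leq k-1$, so that
\begin{equation}\label{c6}
\theta_j\geq\lambda .
\end{equation}

Now set
$$
Q_j=P_j(\lambda,\dots,\lambda)|_j,\qquad
\Theta=\sum_{j=2}^K\Bigl(\frac1{a_{j-1}}-\frac1{a_j}\Bigr)Q_j .
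$$
The divisor $\Theta$ is effective. The coefficient of $H_i$ in its class is
$a_i(\frac1{a_1}-\frac1{a_i})$, so
$\Theta\sim_\QQ K_V+\frac1{a_1}\Sigma$. By (\ref{c2}) and (\ref{c3}),
\begin{equation}\label{c7}
v^{(j)}(P_j(b))\leq v(Q_j)
\end{equation}
for every admissible $b$ and every $v\in{\cal V}$. This allows us to choose
$b$ depending on $v$, while $\Theta$ stays fixed.\vspace{0.3cm}

{\bf 3.3. Proof of Proposition 3.1.} Fix $v=\ord_E$. Let $\ell$ be the
largest index for which $v_\ell$ is non-trivial, so that
$A_V(v)=A_1+\dots+A_\ell$. Set
$$
U=\{s\,|\,j_s<\ell,\ A_{j_s}\geq n_{j_s}\},\qquad
b_s=\lambda\cdot\max\{2^{s-r}\,|\,r\in U,\ r\geq s\},
$$
where the maximum of the empty set is 0. The sequence $b$ is admissible,
and $b_s=\lambda$ for $s\in U$. Since $2^{1-r}+\sum_{s=1}^r2^{s-r}=2$ for
every $r$, we have
\begin{equation}\label{c8}
1-\theta_\ell\leq2\lambda\,|U|.
\end{equation}
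Write $P_j=P_j(b)$ and $p_j=v^{(j)}(P_j)$. Note that $p_1=v(\Sigma)$.

The assumption on the dimensions enters through the following estimate.
Let $n\geq k+6$. Then
$$
\lambda(2-\kappa_n)=\frac{n-5}{(k+1)(n-1)}\geq\frac1n ,
$$
and therefore for every $A\geq n$
\begin{equation}\label{c9}
\lambda\kappa_nA+(1-2\lambda)\Bigl(1+\frac1n\Bigr)A
\leq\Bigl(1-\frac{2\lambda}n\Bigr)A\leq A-2\lambda .
\end{equation}

{\bf Lemma 3.1.} {\it Let $j<\ell$. Then $(p_j-p_{j+1})/a_j\leq A_j$. If
$j=j_s$ with $s\in U$, then}
$$
\frac{p_j-p_{j+1}}{a_j}\leq A_j-2\lambda .
$$

{\bf Proof.} If $F_j$ is not special, then $P_{j+1}=P_j$, and
$(p_j-p_{j+1})/a_j=\delta_j(P_j)\leq A_j$ by Lemma 2.1 (i). Let $j=j_s$.
Then
\begin{equation}\label{c10}
\frac{p_j-p_{j+1}}{a_j}=\delta_j(P_j)-\frac{b_s}{a_j}v^{(j+1)}(N_s).
\end{equation}
If $s\notin U$, then $A_j<n_j$, and the claim follows from Lemma 2.1 (ii)
and (\ref{c3}).

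Let $s\in U$. For $s\geq2$ the coefficient of $G_s$ in (\ref{c5}) is
$2b_{s-1}\geq b_s=\lambda$, and the coefficient of $D_0$ is at least
$\lambda$ by (\ref{c6}). For $s=1$ we have $P_j=D_0=G_1$. In both cases
$$
P_j=\lambda(G_s+D_0)+(1-2\lambda)P',
$$
where $P'$ is effective and $P'|_j\sim_\QQ L_j$. Apply (\ref{c4}) to the
first summand and Lemma 2.1 (ii) to the second. By (\ref{c9}) we get
$$
\delta_j(P_j)\leq A_j-2\lambda+\frac\lambda{a_j}v^{(j+1)}(N_s).
$$
Since $b_s=\lambda$, the last term cancels in (\ref{c10}). Q.E.D.

{\bf Lemma 3.2.} {\it We have $p_\ell/a_\ell\leq A_\ell-\theta_\ell$.}

{\bf Proof.} The valuation $v^{(\ell+1)}$ is trivial, so
$p_\ell/a_\ell=\delta_\ell(P_\ell)$. Write
$$
P_\ell=\theta_\ell D_0+(1-\theta_\ell)P',
$$
where $P'$ is effective and $P'|_\ell\sim_\QQ L_\ell$ (if $\theta_\ell=1$,
take $P'=D_0$). Set $\mu=\delta_\ell(D_0)$ and $\nu=\delta_\ell(P')$. We
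need the inequality
\begin{equation}\label{c11}
\theta(\mu+1)+(1-\theta)\nu\leq A_\ell
\end{equation}
for $\theta=\theta_\ell$. Its left-hand side is an affine function of
$\theta$. For $\theta=1$ it holds by Lemma 2.1 (iii), applied to the
restriction of $\Sigma$ to $V_\ell$. If $F_\ell$ is not special, or if
$A_\ell<n_\ell$, then it also holds for $\theta=0$ by Lemma 2.1 (i), (ii),
and we are done.

Suppose that $F_\ell$ is special and $A_\ell\geq n=n_\ell$. By (\ref{c6})
it suffices to check (\ref{c11}) for $\theta=\lambda$. Apply (\ref{b2}) to
$P'|_\ell$ and a general member of the restriction of $\Sigma$ to $V_\ell$.
Since $v_{\ell+1}$ is trivial, this gives $\mu+\nu\leq\kappa_nA_\ell$. By
Lemma 2.1 (ii) and (\ref{c9}),
$$
\lambda(\mu+1)+(1-\lambda)\nu=\lambda(\mu+\nu)+(1-2\lambda)\nu+\lambda
\leq A_\ell-\lambda .
$$
Q.E.D.

Adding up the inequalities of the two lemmas and using (\ref{c8}), we
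obtain
$$
\sum_{j=1}^{\ell-1}\frac{p_j-p_{j+1}}{a_j}+\frac{p_\ell}{a_\ell}
\leq A_V(v)-2\lambda|U|-\theta_\ell\leq A_V(v)-1 .
$$
The left-hand side equals
$$
\frac{p_1}{a_1}-\sum_{j=2}^\ell\Bigl(\frac1{a_{j-1}}-\frac1{a_j}\Bigr)p_j,
$$
which by (\ref{c7}) is at least $\frac1{a_1}v(\Sigma)-v(\Theta)$. This
proves (\ref{c1}), and with it Proposition 3.1 and Theorem 1.
Q.E.D.\vspace{0.3cm}

{\bf 3.4. Proof of Corollary 0.1.} Part (i) is deduced from superrigidity
as in [2]. Let $V\dashrightarrow S$ have rationally connected general
fiber, $0<\dim S<\dim V$. Let $\Sigma$ be the movable system on $V$ induced
by a very ample system on a projective model of $S$. The fibers are
uniruled, so $c_{\rm virt}(\Sigma)=0$. By Theorem 1, $a_i=0$ for some $i$.
Hence the map factors through the product of the $F_j$ with $j\neq i$, and
the induced map again has rationally connected general fiber. That product
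satisfies the assumptions of Theorem 1 with the same $k$, so we conclude by
induction on $K$.

For (ii), let $\chi\colon V\dashrightarrow\prod F'_i$ be a birational map.
By (i), the composition of $\chi$ with the projection onto $F'_i$ is a
projection $V\to\prod_{j\in I}F_j$ followed by a birational map onto
$F'_i$. The variety $F'_i$ has no non-trivial rationally connected
fibrations, so $I$ consists of one element. A birational map between
primitive Fano varieties satisfying ($M$) is an isomorphism, by the
Noether--Fano inequality. As $\chi$ is birational, the resulting
correspondence between the factors is a bijection. Q.E.D.\vspace{0.3cm}

{\bf 3.5. On the bound for the dimension.} We finish by checking that the
dimension in Theorem 1 has to grow with $k$ at the stated rate.

{\bf Example 3.1.} Let $F$ be the Fermat hypersurface of index 1 and
dimension $n\geq3$, and let $k\geq n+1$. If $\zeta^{n+1}=-1$, the linear
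form $f=x_0-\zeta x_1$ vanishes on $F$ to order $n+1$ at the point
$p=(\zeta:1:0:\dots:0)$. Write $V=F^k=F^n\times S$, and let $f_i$ be the
form $f$ on the $i$-th factor. Choose general sections $h_1,\dots,h_n$ of
$-K_S$. Let $\Sigma\subset|H_1+\dots+H_n-nK_S|$ be spanned by the sections
$$
g\,f_1\cdots f_n\qquad\mbox{and}\qquad
h_i^n\,l_i\prod_{j\neq i}f_j,\quad i=1,\dots,n,
$$
where $g\in H^0(S,-nK_S)$ is arbitrary and $l_i$ is any linear form on the
$i$-th factor vanishing at $p$. This system is movable and $c(\Sigma)=1$.

Let $Z_i\subset V$ be the locus where the $i$-th coordinate is $p$ and
$h_i=0$. It has codimension $n+1$, and $\mult_{Z_i}\Sigma\geq n+1$. Take a
smooth projective model $\widetilde V\to V$ that coincides with the blow up
of $\bigcup Z_i$ outside the pairwise intersections of the $Z_i$. Up to
divisors lying over those intersections,
$$
K_{\widetilde V}+\widetilde\Sigma\sim-(n-1)K_S-\sum_{i=1}^nc_iE_i,
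\qquad c_i\geq1,
$$
where $E_i$ is the exceptional divisor over $Z_i$.

Let $(y_1,\dots,y_n,s)\in V$ be a very general point. Take a general
complete intersection curve $C\subset S$ through $s$, and set
$d=-K_S\cdot C$. For each $i$ there is a morphism $C\to F$ that sends $s$
to $y_i$ and sends the $d$ zeros of $h_i$ to $p$. To obtain it, compose a
suitable map $C\to\PP^1$ with a rational curve joining $y_i$ and $p$. The
graph of these $n$ morphisms avoids the sets $Z_i\cap Z_j$, $i\neq j$, and
its strict transform $\widetilde C$ satisfies
$$
(K_{\widetilde V}+\widetilde\Sigma)\cdot\widetilde C\leq(n-1)d-nd<0 .
$$
Since $\widetilde C$ passes through a very general point, the class
$K_{\widetilde V}+\widetilde\Sigma$ is not pseudoeffective. Hence
$c_{\rm virt}(\Sigma)<c(\Sigma)$, and the number $k+6$ in Theorem 1 cannot
be replaced by $k-1$ for any $k\geq4$.

\section*{References}
{\small

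\noindent 1. de Fernex T., Birationally rigid hypersurfaces, Invent. Math.
{\bf 192} (2013), 533--566; erratum, {\bf 203} (2016), 675--680.
\vspace{0.3cm}

\noindent 2. Pukhlikov A.V., Birational geometry of Fano direct products,
Izvestiya: Mathematics {\bf 69} (2005), no. 6, 1225--1255;
arXiv:math/0405011.\vspace{0.3cm}

\noindent 3. Eckl T. and Pukhlikov A.V., On the global log canonical
threshold of Fano complete intersections, arXiv:1412.4952.\vspace{0.3cm}

\noindent 4. Pukhlikov A.V., Canonical and log canonical thresholds of Fano
complete intersections, arXiv:1704.00021.\vspace{0.3cm}

\noindent 5. Cheltsov I., Fano varieties with many selfmaps, Adv. Math.
{\bf 217} (2008), 97--124.\vspace{0.3cm}

\noindent 6. Cheltsov I. and Park J., Global log-canonical thresholds and
generalized Eckardt points, Sbornik: Mathematics {\bf 193} (2002),
779--789.\vspace{0.3cm}

\noindent 7. de Fernex T., Ein L. and Musta\c t\u a M., Bounds for log
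canonical thresholds with applications to birational rigidity, Math. Res.
Lett. {\bf 10} (2003), 219--236; arXiv:math/0212211.\vspace{0.3cm}

\noindent 8. Zhuang Z., Birational superrigidity and K-stability of Fano
complete intersections of index one (with an appendix written jointly with
C. Stibitz), Duke Math. J. {\bf 169} (2020), 2205--2229;
arXiv:1802.08389.\vspace{0.3cm}

\noindent 9. Pukhlikov A.V., Birationally rigid varieties with a pencil of
Fano double covers. III, Sbornik: Mathematics {\bf 197} (2006), no. 3,
335--368.\vspace{0.3cm}

\noindent 10. Pukhlikov A.V., Birational automorphisms of three-dimensional
algebraic varieties with a pencil of del Pezzo surfaces, Izvestiya:
Mathematics {\bf 62} (1998), no. 1, 115--155.\vspace{0.3cm}

\noindent 11. Corti A., Singularities of linear systems and 3-fold
birational geometry, in: Explicit birational geometry of 3-folds, London
Math. Soc. Lecture Note Ser. {\bf 281}, 2000, 259--312.\vspace{0.3cm}

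\noindent 12. Cheltsov I., Del Pezzo surfaces and local inequalities, in:
Automorphisms in birational and affine geometry, Springer, 2014,
83--101.\vspace{0.3cm}

\noindent 13. Pukhlikov A.V., Birationally rigid Fano hypersurfaces,
Izvestiya: Mathematics {\bf 66} (2002), no. 6, 1243--1269.\vspace{0.3cm}

\noindent 14. Koll\'ar J., Singularities of pairs, in: Algebraic geometry,
Santa Cruz 1995, Proc. Sympos. Pure Math. {\bf 62}, Part 1, 1997,
221--287.\vspace{0.3cm}

\noindent 15. Lazarsfeld R., Positivity in Algebraic Geometry II,
Springer-Verlag, 2004.\vspace{0.3cm}

\noindent 16. Howald J., Multiplier ideals of monomial ideals, Trans. Amer.
Math. Soc. {\bf 353} (2001), 2665--2671.\vspace{0.3cm}

\noindent 17. Fulton W., Intersection Theory, Springer-Verlag, 1984.
}

\end{document}
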